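# A Complete List of Quasi-Exactly Solvable Sextic $N$-body Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all sextic problems of $N$ identical particles in $D$ dimensions, invariant under translations and orthogonal transformations, that preserve a finite-dimensional space of polynomials containing the constants. There are exactly four families. Besides the known hyperradial family and a separable four-body problem, two families depend on the shape of the inertia tensor. One of these has the hidden algebra $sp(2D)$, and the other exists only in the plane or for three bodies. For polynomial potentials the same list follows if one only asks for an elementary ground state along a range of quartic couplings. In all four cases the Bender–Dunne weights are positive.

## I. INTRODUCTION

A quasi-exactly solvable (QES) Hamiltonian is one for which part of the spectrum follows from diagonalizing a finite matrix [1]. The standard example is the sextic oscillator, whose algebraic levels are the zeros of one of the orthogonal polynomials of Bender and Dunne [2]. Khare and Mandal [3] carried this example over to $N$ particles in any dimension. They added a sextic potential to the Calogero–Marchioro model [4] and to the planar model of Murthy, Bhaduri and Sen [5], and showed that the Bender–Dunne properties survive. Their potential and their polynomial factors depend on a single variable, the hyperradius. They left open what the hidden algebra is and which other QES many-body problems exist.

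Much has since been learnt on the line, where Hou and Shifman [6] and others [7] found sectors in $N$ variables for the Inozemtsev models. In higher dimensions the strongest results known to us are those of Turbiner, Miller and Escobar-Ruiz [8,9]. They found sectors of polynomials in the squared distances of three and four bodies, with hidden algebras $sl(4)$ and $sl(7)$. However, the sextic part of their potentials is again hyperradial, or else a sum over Jacobi vectors, and they report being unable to find other QES problems [9]. To our knowledge, no translation invariant QES problem with a non-hyperradial sextic potential has been given for arbitrarily many identical particles in $D\ge2$, and there is no classification. Our aim is to supply both.

In Sec. II we state the classification and construct the models. The main new family is solved in Sec. IIA and its orthogonal polynomials are treated in Sec. IIB. Two exceptional families follow in Sec. IIC. In Sec. III we prove that the list is complete, without assuming any hidden algebra. We also show there that Calogero–Marchioro correlations allow only the potential of Ref. [3]. Section IV contains a summary and some open problems.

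## II. SEXTIC $N$-BODY PROBLEM IN $D$ DIMENSIONS

Let $\mathbf x_i$ be the positions relative to the centre of mass and $\mathbf r_{ij}=\mathbf x_i-\mathbf x_j$. Let $\boldsymbol\zeta_1,\dots,\boldsymbol\zeta_n$, with $n=N-1$, be orthonormal Jacobi vectors, and write $x\in\mathbb R^{nD}$ for a configuration. We put

$$Q=\sum_i\mathbf x_i\mathbf x_i^T=\sum_j\boldsymbol\zeta_j\boldsymbol\zeta_j^T,\qquad \rho^2={\rm tr}\,Q,\qquad r=\min(n,D).\tag{2.1}$$

A function is called invariant if it is unchanged by $O(D)$ and by permutations of the particles. Let $K$ be a real invariant quartic form. Let $\Psi$ be an invariant homogeneous correlation factor, smooth and positive on an open dense cone; $\Psi=1$ is allowed. With $\Delta_\Psi=\nabla^2+2\nabla\ln\Psi\cdot\nabla$, the Hamiltonian is

$$H=-\nabla^2+\frac{\nabla^2\Psi}{\Psi}+V,\qquad V=|\nabla W|^2-\Delta_\Psi W-2\beta m\rho^2,\qquad W=\frac\beta4K+\frac\alpha2\rho^2 ,\tag{2.2}$$

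where $\beta\ne0$. The sextic Calogero–Marchioro model of Ref. [3] has $K=\rho^4$ and $\Psi=\rho^a\prod r_{ij}^\Lambda$. The ansatz $\psi=\Psi e^{-W}\eta$ turns $H\psi=E\psi$ into $L\eta=E\eta$, where

$$L=-\Delta_\Psi+2\alpha\,x\cdot\nabla+2\beta R,\qquad R=\tfrac14\nabla K\cdot\nabla-m\rho^2 .\tag{2.3}$$

For $m=0$ the constant is a solution whatever $K$ may be, so we take $m\ne0$. By an *algebraic sector* we mean a finite-dimensional space of polynomials that contains $1$ and is preserved by $L$. Our main result is the following.

**Theorem.** *(a) Suppose that there is an algebraic sector. Then, after a rescaling $(K,m,\beta)\to(cK,cm,\beta/c)$, which does not change $H$, the pair $(K,m)$ appears in this list, with $J$ a positive integer:*

| $K$ | $m$ | range |
|---|---|---|
| $K_1=\rho^4$ | $2J$ | all $N,D$ |
| $K_2={\rm tr}\,Q^2$ | $2J$ | $r\ge2$ |
| $K_3=3\rho^4-2\,{\rm tr}\,Q^2$ | $4J$ | $r=2$ |
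| $K_4=\xi_1^4+\xi_2^4+\xi_3^4$ | $2J$ | $N=4$ |

*Here $\xi_a$ is the length of $\boldsymbol\xi_a=\mathbf x_1+\mathbf x_{a+1}$.*

*(b) For $\Psi=1$ and $\beta>0$, every entry has a sector containing the ground state, for all $\alpha$ and $J$.*

*(c) Let $\Psi=1$, $\beta>0$, and let $K$ be positive definite. Suppose that for uncountably many $\alpha$ there is an $m\neq0$ for which the ground state is $e^{-W}$ times a polynomial. Then $K$ is proportional to an entry of the list.*

We construct the sectors first and take $\beta>0$ in the rest of this section. The four forms are positive definite, and the factors $\Psi$ used below are products of nonnegative powers of absolute values of polynomials. Hence all states are normalizable. Integration by parts shows that $L$ is symmetric for the weight $\Psi^2e^{-2W}$, so each sector has a basis of eigenfunctions.

For $\Psi=1$, the function $e^{-W}$ is then a finite sum of eigenfunctions. It is not orthogonal to the ground state, which is positive and nondegenerate. The ground state therefore lies in the sector.

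### A. Inertia-tensor potential and its hidden algebra

Take $K=K_2$ and $m=2J$, and first let $n\ge D$. We allow any $\Psi$ of the above kind that is multiplied by $|\det h|^\kappa$ when a matrix $h\in GL(D)$ acts on all the particles. An example is

$$\Psi=(\det Q)^{a/2}\prod_{i_0<\dots<i_D}\big|\det(\mathbf r_{i_1i_0},\dots,\mathbf r_{i_Di_0})\big|^{g},\qquad \kappa=a+g\binom N{D+1},\tag{2.4}$$

with $a,g\ge0$. For $D=1$ the product is the Calogero factor. The planar model of Ref. [5] is also covered, if the Jacobi vectors are replaced by the $n=N$ position vectors; there $\kappa=gN(N-1)/2$.

We may even take $W=\frac\beta4{\rm tr}\,Q^2+\frac12{\rm tr}(AQ)$ with any real symmetric matrix $A$. The invariant case is $A=\alpha\mathbb 1$.

Put $\gamma=n/2+\kappa$ and $\partial_{ab}=\frac12(1+\delta_{ab})\,\partial/\partial Q_{ab}$. Repeated indices are summed below. We have $\partial f/\partial\zeta_{ja}=2\zeta_{jb}\,\partial_{ab}f$ and $\zeta_{jb}\,\partial\ln\Psi/\partial\zeta_{ja}=\kappa\delta_{ab}$. Hence, on functions of $Q$,

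$$\Delta_\Psi=4\mathcal B,\qquad \mathcal B=Q_{bc}\partial_{ca}\partial_{ab}+\gamma\,{\rm tr}\,\partial .\tag{2.5}$$

In particular $\mathcal B\,{\rm tr}\,Q^2=(2\gamma+D+1)\rho^2$, and the potential is

$$V=\beta^2{\rm tr}\,Q^3+2\beta\,{\rm tr}(AQ^2)+{\rm tr}(A^2Q)-\beta(4J+2\gamma+D+1)\rho^2-2\gamma\,{\rm tr}A .\tag{2.6}$$

Consider the operators

$$T^-_{ab}=\partial_{ab},\qquad T^0_{ab}=2Q_{ac}\partial_{cb}-J\delta_{ab},\qquad T^+_{ab}=Q_{ac}Q_{bd}\partial_{cd}-JQ_{ab}.\tag{2.7}$$

They span $sp(2D)$, being the generators of the fractional linear action of the symplectic group on symmetric matrices [10]. In terms of them,

$$\begin{aligned}L&=-4\mathcal B+4\,{\rm tr}(AQ\partial)+4\beta\,{\rm tr}\,T^+\\&=-2\,{\rm tr}(T^0T^-)-(4\gamma+2J)\,{\rm tr}\,T^-+2\,{\rm tr}(AT^0)+4\beta\,{\rm tr}\,T^++2J\,{\rm tr}A .\end{aligned}\tag{2.8}$$

To find the sector we use three standard facts [10].

1. The polynomials in $Q$ form a direct sum of inequivalent irreducible $GL(D)$ modules $\mathcal P_\lambda$, of highest weight $2\lambda$ and degree $|\lambda|$. Here $\lambda$ runs over the partitions with at most $D$ rows.
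2. Multiplication by $Q_{ab}$ maps $\mathcal P_\lambda$ into the sum of the modules $\mathcal P_{\lambda+\square}$ with one more box.
3. The product $(f,g)=(f(\partial)g)(0)$ is positive definite, the $\mathcal P_\lambda$ are orthogonal, and $\partial_{ab}$ is adjoint to $Q_{ab}$.

Give the box in row $i$ and column $j$ the content $c(\square)=j-1-(i-1)/2$. Let $\mathcal D=\frac12Q_{ab}Q_{cd}\partial_{bc}\partial_{da}$. The quadratic Casimir operator of $GL(D)$ equals $8\mathcal D+2(D+1)\,{\rm tr}(Q\partial)$, and on $\mathcal P_\lambda$ its value is $\sum_i2\lambda_i(2\lambda_i+D+1-2i)$. So $\mathcal D$ acts on $\mathcal P_\lambda$ as $\frac12\sum_i\lambda_i(\lambda_i-i)$, which is the sum of the contents of $\lambda$.

Direct differentiation gives

$$T^+_{ab}=[\mathcal D,Q_{ab}]-JQ_{ab},\qquad \mathcal B=[{\rm tr}\,\partial,\mathcal D]+\gamma\,{\rm tr}\,\partial .\tag{2.9}$$

Let a subscript denote the component in a module. For $f\in\mathcal P_\lambda$ and $g\in\mathcal P_{\lambda+\square}$ it follows that

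$$(T^+_{ab}f)_{\lambda+\square}=(c(\square)-J)\,(Q_{ab}f)_{\lambda+\square},\qquad(\mathcal Bg)_\lambda=(\gamma+c(\square))\,({\rm tr}\,\partial\,g)_\lambda .\tag{2.10}$$

The box in row $1$ and column $J+1$ has content $J$. Therefore

$$U_J=\bigoplus_{\lambda_1\le J}\mathcal P_\lambda\tag{2.11}$$

is preserved by all the operators (2.7), and it is an algebraic sector.

Every nonzero submodule of $U_J$ contains $1$, as one sees by differentiating. Complete reducibility then shows that $U_J$ is irreducible. Its lowest vector $1$ has weight $(-J,\dots,-J)$, so Weyl's formula gives

$$\dim U_J=\prod_{1\le i\le j\le D}\frac{2J+i+j}{i+j}.\tag{2.12}$$

The number of algebraic states thus grows as $J^{D(D+1)/2}$, against $J+1$ in Ref. [3]. All of them are bosonic.

For $A=\alpha\mathbb 1$, the rotation invariant states depend only on the eigenvalues of $Q$. In these variables $L$ is the $BC_D$ operator of Hou and Shifman [6] at a special pair coupling. That reduction does not cover the states with nonzero angular momentum or the anisotropic potentials (2.6).

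Two variants need no new calculation.

First, we may exchange the particle and space indices. Then $Q$ becomes the Gram matrix $G_{jk}=\boldsymbol\zeta_j\cdot\boldsymbol\zeta_k$, whose entries are linear in the $r_{ij}^2$. Since ${\rm tr}\,G^k={\rm tr}\,Q^k$, the exponent is still $K_2$. This settles the case $n\le D$, with $\Psi=(\det G)^{\kappa/2}$, $\gamma=D/2+\kappa$ and hidden algebra $sp(2N-2)$. These states need not be bosonic.

Second, for $K_1$ and any $\Psi$ of degree $\delta$, Eqs. (2.5)–(2.12) hold for the $1\times1$ matrix $\rho^2$, with $\gamma=nD/2+\delta$. Thus the sextic models of Ref. [3] carry the familiar $sl(2)$ of Ref. [1].

### B. Orthogonal polynomials and self-duality

By Eq. (2.10), the components of an eigenfunction obey

$$\big[E-4\,{\rm tr}(AQ\partial)\big]\eta_\lambda=-4\sum_\square(\gamma+c(\square))({\rm tr}\,\partial\,\eta_{\lambda+\square})_\lambda-4\beta\sum_\square(J-c(\square))(\rho^2\eta_{\lambda-\square})_\lambda .\tag{2.13}$$

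For a $1\times1$ matrix this is the three-term recursion of Ref. [3], whose integer $J$ is our $J+1$. On $U_J$ define

$$\langle f,g\rangle=\sum_\lambda N_\lambda\,(f_\lambda,g_\lambda),\qquad N_\lambda=\prod_{\square\in\lambda}\frac{\gamma+c(\square)}{\beta\,(J-c(\square))}.\tag{2.14}$$

This product is positive definite, because $\gamma\ge D/2$ and $-(D-1)/2\le c(\square)\le J-1$. For $f\in\mathcal P_\lambda$ and $g\in\mathcal P_{\lambda+\square}$ we find

$$\langle Lf,g\rangle=-4\beta(J-c)N_{\lambda+\square}\,(\rho^2f,g)=-4(\gamma+c)N_\lambda\,(f,{\rm tr}\,\partial\,g)=\langle f,Lg\rangle .$$

The term ${\rm tr}(AQ\partial)$ preserves each $\mathcal P_\lambda$ and is symmetric. So $L$ is symmetric for (2.14), and moreover $\langle1,f\rangle=f(0)$.

Write $1=\eta_1+\dots+\eta_d$, where the $\eta_k$ are nonzero eigenfunctions with energies $E_1<\dots<E_d$. The Bender–Dunne weights are the numbers $\omega_k=\eta_k(0)$. They satisfy

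$$\omega_k=\langle\eta_k,\eta_k\rangle>0,\qquad\sum_k\omega_k=1 .\tag{2.15}$$

These weights define monic orthogonal polynomials $P_0,\dots,P_{d-1}$ of positive norm. Together with $P_d=\prod_k(E-E_k)$, whose norm vanishes, they obey a three-term recursion. This is the Lanczos description of Bender–Dunne polynomials given in Ref. [11], applied to the product (2.14). It involves only those levels that occur in the expansion of $1$.

In the self-dual case [12] we have $A=0$. The map $\eta(Q)\to\eta(-Q)$ then anticommutes with $L$, and it preserves both the constant and the value at the origin. So the whole algebraic spectrum is symmetric about zero, and

$$E_k=-E_{d+1-k},\qquad\omega_k=\omega_{d+1-k}.\tag{2.16}$$

As an example, take $J=1$ and $A=\alpha\mathbb 1$. Let $e_k\in\mathcal P_{(1^k)}$ be the elementary symmetric functions of the eigenvalues of $Q$. We have ${\rm tr}\,T^+e_k=-(k+1)e_{k+1}$ and ${\rm tr}\,\partial\,e_k=(D-k+1)e_{k-1}$. Hence

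$$P_{k+1}=(E-4\alpha k)P_k-8\beta k(D-k+1)(2\gamma-k+1)P_{k-1}.\tag{2.17}$$

For $N\ge4$ bosons in three dimensions, with $\Psi=1$ and $\alpha=0$, the potential is $\beta^2{\rm tr}\,Q^3-(N+7)\beta\rho^2$. The sector has dimension 14. The four scalar levels, which include the ground state, are

$$E=\pm\Big(8\beta\Big[5(N-2)\pm\sqrt{16(N-2)^2+9}\,\Big]\Big)^{1/2}.\tag{2.18}$$

Let $Q^\circ$ and $S^\circ$ be the traceless parts of $Q$ and of its adjugate. Then $LQ^\circ=4\beta S^\circ$ and $LS^\circ=2(N-2)Q^\circ$. The other ten states therefore form two multiplets of angular momentum 2, with $E=\pm\sqrt{8\beta(N-2)}$.

### C. Two exceptional QES problems

Let $r=2$. Let $M$ be the $2\times2$ matrix $Q$ if $D=2$, or $G$ if $N=3$, with $\Psi$ and $\gamma\ge1$ as in Sec. IIA. Put

$$t={\rm tr}\,M,\qquad w=M_{11}-M_{22}+2iM_{12},\qquad y=|w|^2,$$

so that $K_3=2t^2-y$. The rules for differentiation are

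$$|\nabla t|^2=4t,\quad\nabla t\cdot\nabla w=4w,\quad\nabla w\cdot\nabla w=0,\quad\nabla w\cdot\nabla\bar w=8t,\quad\Delta_\Psi t=8\gamma,\quad\Delta_\Psi w=0 .$$

For $m=4J$ they give

$$V=\beta^2t(4t^2-3y)+2\alpha\beta(2t^2-y)+[\alpha^2-8\beta(\gamma+J)]\,t-4\alpha\gamma .\tag{2.19}$$

For $\eta=w^lf(t,y)$ or $\bar w^lf(t,y)$, the three parts of $L$ act on $f$ as

$$\begin{aligned}\Delta_\Psi&=4t\partial_t^2+16y\partial_t\partial_y+16ty\partial_y^2+8(\gamma+l)\partial_t+16(l+1)t\partial_y,\\ x\cdot\nabla&=2l+2t\partial_t+4y\partial_y,\\ R&=4t\,(t\partial_t+y\partial_y-J+l/2)-2y\partial_t .\end{aligned}\tag{2.20}$$

For $l=0,2,\dots,2J$, these operators preserve the polynomials $f$ of degree at most $J-l/2$. They are at most quadratic in the projective generators of $sl(3)$ acting on $(t,y)$. Summing over $l$ gives a sector of dimension $(J+1)(J+2)(2J+3)/6$.

The weights are again positive. They involve only $l=0$. Use the variables $t$ and $b$, where $b^2=t^2-y$, and put

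$$\mathcal N=t\partial_t+b\partial_b,\qquad\Omega=\partial_t^2-\partial_b^2-\frac{2(\gamma-1)}b\partial_b,\qquad\mathcal D=\tfrac12\mathcal N(\mathcal N-1)-\tfrac14y\,\Omega .$$

Equation (2.20) becomes the analogue of (2.9),

$$R=4\big([\mathcal D,t]-Jt\big),\qquad\Delta_\Psi=8\big([\partial_t,\mathcal D]+\gamma\partial_t\big).\tag{2.21}$$

Declare the monomials $t^ib^{2j}$ orthogonal, with squared norms $i!\,4^jj!\,(\gamma-\frac12)_j$. Then $\partial_t$ is adjoint to $t$, and $\Omega$ is adjoint to $y$. Let $h_j=t^j+\dots$ be the homogeneous polynomial, even in $b$, with $\Omega h_j=0$. Then

$$\Omega(y^kh_j)=4k(k+j+\gamma-1)\,y^{k-1}h_j,\qquad\Omega(th_j)=2jh_{j-1}.$$

The first identity shows that the lines $\mathcal P_\lambda=\mathbb R\,y^{\lambda_2}h_{\lambda_1-\lambda_2}$ are orthogonal. It also shows that $\mathcal D$ acts on them as the sum of the contents $c=j-1-(i-1)(\gamma-1)$. The second identity shows that multiplication by $t$ adds one box. For $\lambda_1\le J$ we have $\gamma+c>0$ and $J-c>0$, so the proofs of (2.15) and (2.16) apply unchanged.

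Finally, let $N=4$ and $\Psi=1$. The $\boldsymbol\xi_a$ are orthonormal Jacobi vectors, which the permutations exchange up to sign. For $K_4$ the Hamiltonian is a sum of three radial sextic oscillators, of the type noted in Ref. [9]. The product of their sectors has dimension $(J+1)^3$, and the product of their inner products gives (2.15) and (2.16). This completes the proof of part (b).

## III. ABSENCE OF OTHER $N$-BODY PROBLEMS

### A. An integrality condition

Suppose that there is an algebraic sector. Only the term $R$ of $L$ raises the degree, so the part of degree $2k$ of $L^k1$ is $(2\beta)^kR^k1$. Degrees in a sector are bounded, and hence

$$R^k1=0\quad\text{for some }k,\qquad m\ne0 .\tag{3.1}$$

This condition involves neither $\Psi$ nor $\alpha$. It is inherited by the restriction of $K$ to any subspace to which $\nabla K$ is tangent.

Let $e$ be a unit vector with $\frac14\nabla K(e)=\mu e$, so that $\mu=K(e)$. Let $v\perp e$ be a unit eigenvector of the Hessian of $K/4$ at $e$, with eigenvalue $\nu$. We claim that (3.1) implies

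$$\frac m{2\mu}\in\{1,2,3,\dots\},\qquad\tau\equiv\frac\nu\mu\in\mathbb Z\setminus\{2\}.\tag{3.2}$$

The idea of testing such eigenvalues along straight-line solutions comes from the theory of Kovalevskaya exponents [13].

To prove the claim, let $x(s)$ solve $\dot x=\frac14\nabla K(x)$, and put

$$F(s)=\exp\Big(-m\int_0^s\rho^2\,ds'\Big).$$

For any function $f$ we have $\frac d{ds}[f(x(s))F]=(Rf)(x(s))F$. By (3.1), $F$ is a polynomial in $s$, with coefficients $(R^j1)(x(0))/j!$.

First take $x(0)=e$. If $\mu=0$, then $F=e^{-ms}$, which is impossible. Otherwise $\rho^{-2}=\sigma\equiv1-2\mu s$ and $F=\sigma^{m/2\mu}$. This gives the first condition.

Next take $x(0)=e\cos\epsilon+v\sin\epsilon$. With $\hat x=x/\rho$, the flow reads

$$\frac{d\rho^{-2}}{ds}=-2K(\hat x),\qquad\frac{d\hat x}{ds}=\rho^2\big[\tfrac14\nabla K(\hat x)-K(\hat x)\hat x\big].$$

The second equation gives $\hat x=e+\epsilon\,\sigma^{(1-\tau)/2}v+O(\epsilon^2)$. Since $e$ is a critical point of $K$ on the sphere,

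$$K(\hat x)=\mu+2(\nu-\mu)\epsilon^2\sigma^{1-\tau}+O(\epsilon^3).$$

Hence

$$\frac{d\rho^{-2}}{d\sigma}=1+2(\tau-1)\,\epsilon^2\sigma^{1-\tau}+O(\epsilon^3).\tag{3.3}$$

On the other hand $\rho^{-2}=-mF/\dot F$, and every Taylor coefficient of this quotient in $\epsilon$ is rational in $s$. So $(\tau-1)\sigma^{1-\tau}$ is the derivative of a rational function. This is the second condition.

We apply (3.2) mainly in the following form. Suppose that $\nabla K$ is tangent to a subspace with orthonormal coordinates $u_1,\dots,u_p$, where $p\ge2$, and that $K=a\rho^4+b\sum u_i^4$ there. Then

$$a=0,\qquad\text{or}\quad b=0,\qquad\text{or}\quad p=2\ \text{ and }\ 2a=-3b .\tag{3.4}$$

Indeed, let $b\ne0$, and consider the ray on which $k$ coordinates are equal and the rest vanish. There $\mu=(b+ka)/k$. By (3.2), the numbers $z_k=b/(b+ka)$ are finite and have a common sign. The direction of a vanishing coordinate has $\tau=1-z_k$, and the difference of two nonvanishing coordinates has $\tau=1+2z_k$. So $z_1$ and $2z_2$ are integers, and $z_2$ is an integer if $p\ge3$.

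Now $2/z_1=1+1/z_2$. If both numbers are positive, then $z_1<2$, so $z_1=1$ and $a=0$. If both are negative, then $-1<z_2<0$, so $z_2=-\frac12$. In that case $p=2$ and $2a=-3b$, which proves (3.4).

### B. Solution of the condition

An invariant quartic form is a quadratic form in the products $\mathbf x_i\cdot\mathbf x_j$, symmetrized over the particles. Since $\sum\mathbf x_i=0$, any sum in which an index occurs only once drops out. Thus

$$K=c_1\rho^4+c_2\,{\rm tr}\,Q^2+c_3\sum_i|\mathbf x_i|^4 .\tag{3.5}$$

For $N\le3$ we may take $c_3=0$. The three terms are proportional for $N=2$, and for $N=3$ one has $6\sum|\mathbf x_i|^4=\rho^4+2\,{\rm tr}\,Q^2$. Below, $\mathbf e_j$ are orthonormal vectors of $\mathbb R^D$.

**The case $c_3=0$.** If $r=1$, then $K\propto K_1$. Otherwise take $\boldsymbol\zeta_j=u_j\mathbf e_j$ for $j\le r$, and let the other Jacobi vectors vanish. The gradient is tangent to this subspace, and $K=c_1\rho^4+c_2\sum u_j^4$ on it. So (3.4) gives exactly $K_1$, $K_2$ and $K_3$.

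**The case $c_3\ne0$, $N\ge4$.** Rescale so that $c_3=1$, and put $a=c_1+c_2$. On collinear configurations $K=a\rho^4+\sum x_i^4$, with $\sum x_i=0$. The gradient is tangent to the subspace

$$(u_1,-u_1,\dots,u_p,-u_p)/\sqrt2,\qquad p=\lfloor N/2\rfloor,$$

where a zero is appended if $N$ is odd. There $K=a\rho^4+\frac12\sum u_i^4$. By (3.4), either $a=0$, or $a=-\frac34$ and $N\le5$.

At the point $x=(1,-1,0,\dots,0)$ we have $\frac14\nabla K=(2a+1)x$. The vector $(N-2,N-2,-2,\dots,-2)$ is an eigenvector of the Hessian of $K/4$ on the hyperplane $\sum x_i=0$, with eigenvalue $2a+3-6/N$. Therefore

$$\tau=3-\frac6N\quad(a=0),\qquad\tau=\frac{12}N-3\quad\big(a=-\tfrac34\big).$$

For $N\ge4$ the first number is an integer only at $N=6$, where it has the forbidden value 2. The second is not an integer at $N=5$. Only $N=4$ with $a=-\frac34$ remains.

**The case $N=4$, $a=-\frac34$.** The $\mathbf x_i$ are the vectors $\frac12(\pm\boldsymbol\xi_1\pm\boldsymbol\xi_2\pm\boldsymbol\xi_3)$ with an even number of minus signs. It follows that

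$$\sum|\mathbf x_i|^4=\tfrac14\rho^4+\tfrac12{\rm tr}\,Q^2-\tfrac12K_4 .$$

So, after a rescaling,

$$K=K_4+h\,(\rho^4-{\rm tr}\,Q^2).\tag{3.6}$$

For $D=1$ the bracket vanishes. For $D\ge2$ we must show that $h=0$. The gradient of $K/4$ with respect to $\boldsymbol\xi_a$ is $(\xi_a^2+h\rho^2-hQ)\boldsymbol\xi_a$. It is tangent to the following two planes, on both of which $\boldsymbol\xi_3=0$.

- On $\boldsymbol\xi_1=u_1\mathbf e_1$, $\boldsymbol\xi_2=u_2\mathbf e_2$, we have $K=h\rho^4+(1-h)\sum u_i^4$. So (3.4) requires $h\in\{0,1,3\}$.
- On $\boldsymbol\xi_{1,2}=(u_1\mathbf e_1\pm u_2\mathbf e_2)/\sqrt2$, we have $K=(h+\frac12)\rho^4-h\sum u_i^4$. So (3.4) requires $h\in\{0,1,-\frac12\}$.

To exclude $h=1$, restrict to the six-dimensional space of planar configurations. Take the $\boldsymbol\xi_a$ to be unit vectors at $120^\circ$ to each other. Then $\rho^2=3$, $Q=\frac32\mathbb 1$ and $\frac14\nabla K=\frac52x$. The trace of the Hessian of $K/4$ is

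$$\tfrac14\nabla^2K=(4+8-6)\rho^2=18,$$

where the three terms come from $K_4$, $\rho^4$ and ${\rm tr}\,Q^2$. The radial direction has $\tau=3$, so by (3.2) the ratio $18/\frac52$ would have to be an integer. It is not, and hence $K=K_4$.

Finally, $K_1$, $K_2$ and $K_4$ have the critical value $\mu=1$ on the unit sphere, and $K_3$ has the critical value $\mu=2$. The first condition in (3.2) now gives the stated values of $m$. This proves part (a).

### C. Elementary ground states

In this subsection $\Psi=1$. We first note that the form (2.2) is no restriction. Let $V$ be any invariant polynomial of degree six with positive definite leading part. Suppose that its ground state is $\eta e^{-W}$, with real polynomials $\eta$ and $W$.

The ground state is invariant. Since the exponential of a nonconstant polynomial is never rational, $W$ is invariant too. The polynomial $q=V-|\nabla W|^2+\nabla^2W$ satisfies

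$$q\eta=E\eta+\nabla^2\eta-2\nabla W\cdot\nabla\eta .$$

Comparing degrees gives $\deg W=4$ and $\deg q\le2$. So $V$ has the form (2.2), up to an additive constant.

We now prove part (c) by deriving (3.1). The ground state is even, so $\eta$ has some even degree $2p$. Its leading part satisfies $\frac14\nabla K\cdot\nabla\eta_{\rm top}=m\rho^2\eta_{\rm top}$. Multiplication by $\rho^2$ has a left inverse, so $m$ is an eigenvalue of a finite matrix that depends only on $p$ and $K$. There are thus countably many pairs $(p,m)$, and one of them occurs for uncountably many $\alpha$. We fix this pair.

The terms of $V$ that depend on $\alpha$ have degree at most four, so they are form-bounded by the sextic term with relative bound zero. Hence $H$ is an analytic family with compact resolvent. Its normalized positive ground state $\psi_\alpha$ is nondegenerate, and so is real analytic in $\alpha$ [14].

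Pair any derivative of order $2p+1$ of $e^W\psi_\alpha$ with a test function. The result is analytic in $\alpha$ and vanishes on an uncountable set, so it vanishes identically. Thus $\eta=e^W\psi_\alpha$ is a nonnegative polynomial of degree at most $2p$ for every real $\alpha$.

For $\alpha>0$, rescale $x\to x/\sqrt\alpha$ and $E\to\alpha E$. With $\epsilon=\beta/\alpha^2$, the equation becomes

$$(-\nabla^2+2x\cdot\nabla+2\epsilon R)\eta=E\eta .\tag{3.7}$$

Give $\eta$ unit length in the finite-dimensional space of polynomials of degree at most $2p$. Then $E$ is bounded as $\epsilon\to0$, and along a sequence $\eta$ tends to a nonnegative polynomial eigenfunction of $-\nabla^2+2x\cdot\nabla$. Nonconstant eigenfunctions of this operator have Gaussian mean zero. So the limit is a positive constant, and $E\to0$.

The parts $\eta^{(k)}$ of degree $2k$ satisfy

$$(4k-E)\eta^{(k)}=\nabla^2\eta^{(k+1)}-2\epsilon R\eta^{(k-1)} .$$

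For small $\epsilon$ we solve these equations downwards from $k=p+1$ to $k=1$. We obtain $\eta^{(k)}=\epsilon S_k\eta^{(k-1)}$, where $S_{p+2}=0$ and

$$S_k=-2\,(4k-E-\epsilon\nabla^2S_{k+1})^{-1}R\ \longrightarrow\ -\frac R{2k}.$$

Since $\eta^{(p+1)}=0$ and $\eta^{(0)}\ne0$, we have $S_{p+1}\cdots S_1\,1=0$. In the limit this is $R^{p+1}1=0$. Section IIIB then completes the proof of part (c).

### D. Pair correlations

Let $D\ge2$ and $\Psi=\rho^a\prod r_{ij}^\Lambda$ with $\Lambda>0$, as in the Calogero–Marchioro model. A sector contains $L1\propto\rho^2$ and $L\rho^2$, and hence also $2K-m\rho^4$. Applying $L$ once more shows that $\nabla\ln\Psi\cdot\nabla K$ must be a polynomial.

Approach a configuration in which $\mathbf x_1=\mathbf x_2$ and no other particles coincide, with $\mathbf r_{12}$ along the unit vector $\hat{\mathbf n}$. The term $\mathbf r_{12}\cdot(\nabla_1-\nabla_2)K/r_{12}^2$ must have a limit independent of $\hat{\mathbf n}$, because all the other terms are smooth there. For $K_2$, $K_3$ and $K_4$ the limits are, respectively,

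$$4\,\hat{\mathbf n}^TQ\hat{\mathbf n},\qquad12\rho^2-8\,\hat{\mathbf n}^TQ\hat{\mathbf n},\qquad4\xi_2^2+8(\hat{\mathbf n}\cdot\boldsymbol\xi_2)^2 .$$

Each of these depends on $\hat{\mathbf n}$ at a collinear configuration. So the Khare–Mandal potential is the only one in the class (2.2) that has an algebraic sector with these correlations.

The theorem also disposes of the pair exponent

$$K=\sum_{i<j}r_{ij}^4=\rho^4+2\,{\rm tr}\,Q^2+N\sum_i|\mathbf x_i|^4 .$$

For $N\ge4$ it has $(c_1+c_2)/c_3=3/N\neq-\frac34$, and for $N=3$ it equals $\frac32\rho^4+3\,{\rm tr}\,Q^2$. Thus it has no algebraic sector when $N\ge3$ and $D\ge2$. This agrees with Ref. [9], where only the ground state was found for the three-body potential built from this exponent. The equal-mass $sl(4)$ model recalled there from Ref. [8] belongs to $K_1$.

## IV. SUMMARY AND OPEN PROBLEMS

We have found all invariant sextic $N$-body problems that have an algebraic sector containing the constants. For $N\ge5$ there is one family on the line, there are three in the plane, and there are two in every higher dimension. The hyperradial models of Khare and Mandal carry $sl(2)$. The family $K_2$ extends this algebra to $sp(2D)$ or $sp(2N-2)$, and $K_3$ carries $sl(3)$ for each $l$. Both new families admit determinant correlations. All four families have positive Bender–Dunne weights, which are symmetric in the self-dual case.

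Several questions remain. Our arguments do not classify elementary states that exist only at isolated couplings, or invariant spaces that do not contain the constants. They also leave out potentials of higher degree and the oscillator plus Coulomb problems of Ref. [3]. The condition (3.2) uses no symmetry, so it may help in treating unequal masses. Finally, it would be interesting to replace the polynomials of Sec. IIB by polynomials in the joint eigenvalues of a commuting family of integrals.

## References

[1] A. V. Turbiner, Commun. Math. Phys. **118** (1988) 467; A. G. Ushveridze, *Quasi-Exactly Solvable Models in Quantum Mechanics*, IOP, Bristol (1994).

[2] C. M. Bender and G. V. Dunne, J. Math. Phys. **37** (1996) 6.

[3] A. Khare and B. P. Mandal, *A Number of Quasi-Exactly Solvable N-body Problems*, quant-ph/9803003.

[4] F. Calogero and C. Marchioro, J. Math. Phys. **14** (1973) 182.

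[5] M. V. N. Murthy, R. K. Bhaduri and D. Sen, Phys. Rev. Lett. **76** (1996) 4103.

[6] X. Hou and M. Shifman, hep-th/9812157.

[7] D. Gómez-Ullate, A. González-López and M. A. Rodríguez, nlin/0003005; R. Sasaki and K. Takasaki, hep-th/0109008; T. Tanaka, hep-th/0306174.

[8] A. V. Turbiner, W. Miller Jr. and M. A. Escobar-Ruiz, arXiv:1707.01324; see also arXiv:1709.01108, arXiv:1811.06008 and arXiv:2103.08094 by the same authors.

[9] A. V. Turbiner, W. Miller Jr. and M. A. Escobar-Ruiz, J. Phys. A **53** (2020) 055302, arXiv:1909.11708.

[10] J. Faraut and A. Korányi, *Analysis on Symmetric Cones*, Oxford (1994), Chs. X and XI; I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford (1995), Chs. I and VII.

[11] A. Krajewska, A. Ushveridze and Z. Walczak, hep-th/9601088.

[12] A. Krajewska, A. Ushveridze and Z. Walczak, Mod. Phys. Lett. A **12** (1997) 1225.

[13] H. Yoshida, Celest. Mech. **31** (1983) 363, 381.

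[14] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. IV, Academic Press (1978), Secs. XII.2 and XIII.12.
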